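\documentclass[11pt,reqno]{amsart}
\usepackage{enumitem}
\usepackage{mathtools}
\usepackage{amssymb}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}
\usepackage[margin=0.9in]{geometry}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{claim}[lemma]{Claim}
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{corollary}[lemma]{Corollary}
\newcommand{\vep}{\varepsilon}
\newcommand{\ind}{\operatorname{ind}}
\newcommand{\KL}{\operatorname{KL}}
\newcommand{\St}{\operatorname{St}}
\newcommand{\PP}{\mathbb P}
\newcommand{\EE}{\mathbb E}
\newcommand{\rdl}{R\"odl}
\newcommand{\erh}{Erd\H{o}s--Hajnal}
\DeclarePairedDelimiter\abs{\lvert}{\rvert}
\DeclarePairedDelimiter\ceil{\lceil}{\rceil}
\DeclarePairedDelimiter\floor{\lfloor}{\rfloor}

\begin{document}
\title{R\"odl partitions at quadratic cost}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{abstract}
Call a vertex set $S$ of a graph \emph{$\vep$-restricted} if it induces maximum degree at most $\vep\abs S$ in the graph or in its complement. Suppose that every set $U$ of more than $d$ vertices of $G$ includes an $\vep$-restricted set of size at least $\delta\abs U$. We prove that all but at most $d$ vertices of $G$ can be partitioned into $O(\vep^{-1}\delta^{-2}\log\frac1{\vep\delta})$ sets that are $O(\vep)$-restricted, and that the exponent of $\delta$ is best possible. This has two consequences:
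\begin{itemize}
\item the tower-type bounds in Nguyen's partition theorem for graphs with few induced copies of $H$ can be replaced by the best known bounds for \rdl's theorem, as Nguyen asked; and
\item $H$-free graphs can be partitioned into polynomially many $\vep$-restricted sets if and only if $H$ has the \erh{} property, as conjectured by Gir\~ao and Insley.
\end{itemize}
\end{abstract}
\maketitle

\section{Introduction}
We consider only finite simple graphs. The number of vertices of $G$ is $\abs G$, its complement is $\overline G$, and $G[S]$ and $G\setminus S$ are the subgraphs induced on $S$ and on $V(G)\setminus S$. For a graph $H$ with $h\ge1$ vertices, $\ind_H(G)$ counts the isomorphisms from $H$ to induced subgraphs of $G$, and $G$ is \emph{$H$-free} when there are none. A set $S\subseteq V(G)$ is \emph{$\vep$-restricted} if $G[S]$ or $\overline G[S]$ has maximum degree at most $\vep\abs S$. The graph $G$ is \emph{$(N,\vep)$-restricted} if $V(G)$ can be partitioned into at most $N$ such sets. \rdl~\cite{rodl} showed that $H$-free graphs have $\vep$-restricted sets of linear size, and Nikiforov extended this to graphs with few copies of $H$.

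\begin{theorem}[\cite{rodl,niki}]\label{thm:niki}
For all $H$ and $\vep>0$ there are $\delta,\kappa>0$ such that every graph $G$ with $\ind_H(G)\le\kappa\abs G^h$ has an $\vep$-restricted set of size at least $\delta\abs G$.
\end{theorem}

Say that $H$ has the \emph{\erh{} property} if, for some $c>0$, every $H$-free graph $G$ has a clique or stable set of size at least $\abs G^c$. The \erh{} conjecture, which is open, asserts that every graph has this property. The following bounds are known.

\begin{theorem}\label{thm:known}
For $0<\vep\le\frac1{16}$, Theorem~\ref{thm:niki} holds with $\kappa=\delta^h$ and with each of the following:
\begin{itemize}
\item $\delta=\exp(-ch\log^2\frac1\vep)$, for an absolute constant $c$ \textup{(Fox and Sudakov~\cite{fs})};
\item $\delta=\exp(-c_H\log^2\frac1\vep/\log\log\frac1\vep)$ \textup{(Buci\'c, Nguyen, Scott, and Seymour~\cite{bnss})};
\item $\delta=\vep^{c_H}$, if $H$ has the \erh{} property \textup{(Buci\'c, Fox, and Pham~\cite{bfp})}.
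\end{itemize}
\end{theorem}

(These results are usually stated for edge density. This affects only the constants, since a set of edge density at most $\vep/4$ has an $\vep$-restricted subset of at least half its size.)

Chudnovsky, Scott, Seymour, and Spirkl~\cite{csss} proved that $H$-free graphs are $(N,\vep)$-restricted for some $N$ depending only on $H$ and $\vep$. This does not follow by repeatedly applying Theorem~\ref{thm:niki}, because a single leftover vertex can ruin the maximum degree of any part it is added to. Nguyen then found a common generalization of their result and Theorem~\ref{thm:niki}.

\begin{theorem}[\cite{nguyen}]\label{thm:nguyen}
For all $H$ and $\vep>0$ there are $\kappa,N>0$ such that, whenever $d\ge0$ and $\ind_H(G)\le\kappa d^h$, one can make $G$ an $(N,\vep)$-restricted graph by deleting at most $d$ vertices.
\end{theorem}

The proof in~\cite{nguyen} bounds $N$ and $\kappa^{-1}$ by towers whose height grows with $h$, and that paper asks for bounds like the first two in Theorem~\ref{thm:known}. Fox, Nguyen, Scott, and Seymour~\cite{fnss} asked whether $N$ can be a polynomial in $\vep^{-1}$ for $H$-free graphs, and proved this for $H=P_4$ with $N=480\vep^{-4}$. Gir\~ao and Insley~\cite{gi} proved it for complete graphs $H$, and conjectured that it holds for every $H$ with the \erh{} property.

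We answer Nguyen's question and prove this conjecture, by an argument that does not involve $H$ at all. Say that $G$ is \emph{$(\vep,\delta,d)$-\rdl} if every $U\subseteq V(G)$ with $\abs U>d$ includes an $\vep$-restricted set of size at least $\delta\abs U$. Our main result is the following.

\begin{theorem}\label{thm:main}
There is an absolute constant $C$ with the following property. Let $\vep,\delta\in(0,\frac12]$ and $d\ge0$, and let $G$ be $(\vep,\delta,d)$-\rdl. Then there is $S\subseteq V(G)$ with $\abs S\le d$ such that $G\setminus S$ is $(N,2^{15}\vep)$-restricted, where
\[N=C\vep^{-1}\delta^{-2}\log\frac1{\vep\delta}.\]
\end{theorem}

It is tempting to expect about $\delta^{-1}$ parts, since $O(\delta^{-1})$ parts already cover $99\%$ of the vertices when $d=0$. This is false, and the exponent $2$ cannot be lowered.

\begin{theorem}\label{thm:lower}
For every $\gamma>0$ there is $\eta>0$ such that, for every $\vep>0$, there are arbitrarily small $\delta>0$ for which some $(\vep,\delta,0)$-\rdl{} graph is not $(\delta^{-2+\gamma},\eta)$-restricted.
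\end{theorem}

If $\delta,\kappa$ satisfy Theorem~\ref{thm:niki} for $H$ and $\vep$, and $\ind_H(G)\le\kappa d^h$, then $\ind_H(G[U])\le\kappa\abs U^h$ whenever $\abs U>d$; so $G$ is $(\vep,\delta,d)$-\rdl. Theorems~\ref{thm:main} and~\ref{thm:known} therefore give the following.

\begin{corollary}\label{cor:copies}
Let $0<\vep\le\frac1{16}$, and let $\delta\le\frac12$ and $\kappa$ satisfy Theorem~\ref{thm:niki} for $H$ and $2^{-15}\vep$. Then Theorem~\ref{thm:nguyen} holds for $H$ and $\vep$ with the same $\kappa$ and with $N=O(\vep^{-1}\delta^{-2}\log\frac1{\vep\delta})$. In particular, after adjusting $c$ and $c_H$, it holds with $\kappa=N^{-h}$ and with either of
\[N=\exp\left(ch\log^2\tfrac1\vep\right),\qquad N=\exp\left(c_H\log^2\tfrac1\vep\big/\log\log\tfrac1\vep\right).\]
\end{corollary}

\begin{corollary}\label{cor:eh}
For every graph $H$, the following are equivalent:
\begin{enumerate}[label=\textup{(\roman*)}]
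\item $H$ has the \erh{} property;
\item for some $c>0$ and all $\vep\in(0,\frac12]$, Theorem~\ref{thm:nguyen} holds with $N=\kappa^{-1}=\vep^{-c}$;
\item for some $c>0$ and all $\vep\in(0,\frac12]$, every $H$-free graph is $(\vep^{-c},\vep)$-restricted.
\end{enumerate}
\end{corollary}
\begin{proof}
Corollary~\ref{cor:copies} and the last bullet of Theorem~\ref{thm:known} show that (i) implies (ii), and taking $d=0$ shows that (ii) implies (iii). If (iii) holds and $G$ is $H$-free with $\abs G\ge2^{c+1}$, take $\vep=\abs G^{-1/(c+1)}$. The largest part has size at least $\vep^{-1}$, and so includes a clique or stable set of size at least $(2\vep)^{-1}$. This gives (i).
\end{proof}

Three comments are in order. First, if $\kappa,N$ satisfy Theorem~\ref{thm:nguyen}, then $2^{-h}\kappa$ and $\delta=1/(2N)$ satisfy Theorem~\ref{thm:niki} (take $d=\abs G/2$). So the two theorems are quantitatively equivalent up to polynomials. Also, for fixed $\vep\le\frac1{16}$ the best $N$ is $2^{\Theta(h)}$: a random graph on $\floor{2^{(h-3)/2}}$ vertices is typically $H$-free, and its $\vep$-restricted sets have size $O(h)$.

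Second, Corollary~\ref{cor:eh} applies to all paths, by recent theorems of Nguyen~\cite{paths1} and of Huang, Zhou, and Zhou~\cite{paths2}. By \cite[Theorem~7]{bfp}, every hereditary class with the \erh{} property has the polynomial \rdl{} property; so Theorem~\ref{thm:main} gives polynomial partitions for all such classes, for instance those of bounded VC-dimension~\cite{vc}. The two previously known cases also improve. For $P_4$-free graphs one can take $\delta=\vep$~\cite{fnss}, which gives $N=O(\vep^{-3}\log\frac1\vep)$. For $K_{r+1}$-free graphs with $r\ge2$ one can take $\delta=\vep^{r-1}$~\cite{gi}, which gives $N=O_r(\vep^{1-2r}\log\frac1\vep)$; the exponent from the proof in~\cite{gi} is quadratic in $r$.

Third, we do not know whether the factor $\vep^{-1}\log\frac1{\vep\delta}$ in Theorem~\ref{thm:main} is needed. Moreover, the graphs in Theorem~\ref{thm:lower} do not exclude a fixed $H$, so a smaller exponent may be possible for particular $H$. A polynomial bound for every $H$ is, by Corollary~\ref{cor:eh}, equivalent to the \erh{} conjecture.

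Throughout, logarithms are natural, $[k]=\{1,\ldots,k\}$, and $N_J(v)$ is the neighborhood of $v$ in a graph $J$. We use the following Chernoff bounds for a sum $Z$ of independent $[0,1]$-valued variables with $\EE Z\le\mu\le a$:
\[\PP(Z\ge a)\le(e\mu/a)^a,\qquad\PP(Z\ge2\mu)\le e^{-\mu/3},\qquad\PP(Z\le\tfrac12\EE Z)\le e^{-\EE Z/8}.\]

\section{A weighted detour}
A \emph{measure} on a finite set $V$ is a function $\sigma\colon V\to[0,\infty)$, and $\sigma(X):=\sum_{x\in X}\sigma(x)$. Measures are compared pointwise. If $J$ is a graph on $V$, then $\sigma$ is \emph{$\xi$-sparse in $J$} if $\sigma(N_J(x))\le\xi\sigma(V)$ whenever $\sigma(x)>0$.

This section shows that the \rdl{} property passes from sets to measures with small atoms. Buci\'c, Fox, and Pham~\cite{bfp} lift homogeneous sets from a random sample to the whole graph by means of containers. Our sets are only approximately homogeneous, and we use instead the method of reducing correlations by conditioning (see Raghavendra and Tan~\cite{rt}).

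\begin{lemma}\label{lem:weighted}
There is an absolute constant $c_0\ge1$ with the following property. Let $\vep,\delta\in(0,\frac12]$ and $d\ge0$, and let $G$ be $(\vep,\delta,d)$-\rdl. Let $\rho$ be a probability measure on $V=V(G)$ with $\rho(v)\le(\vep\delta)^{c_0}/(d+1)$ for all $v$. Then there is a measure $\tau\le\rho$ with $\tau(V)\ge\delta/800$ that is $256\vep$-sparse in $G$ or in $\overline G$.
\end{lemma}
\begin{proof}
Let
\[s:=\floor*{\tfrac12(d+1)(\vep\delta)^{-c_0}},\qquad k:=\ceil{\delta s/2},\qquad\Gamma:=\log(8e/\delta),\qquad r:=\ceil{\Gamma/\vep}.\]
If $c_0$ is large enough, then $s\ge2d$ and $k\ge10(r\log s+\log80)$; in particular $r+2\le k/2$.

Draw $x_1,\ldots,x_s$ independently from $\rho$. As $\rho(v)\le1/(2s)$ for all $v$, the expected number of terms that repeat an earlier term is at most $s/4$. So with probability at least $\frac12$ there are more than $s/2\ge d$ distinct terms. In that case they include an $\vep$-restricted set of size at least $k$, and by averaging they include a $k$-set of edge density at most $2\vep$ in $G$ or $\overline G$. Hence, for some $J\in\{G,\overline G\}$, the following event $\mathcal E$ has probability at least $\frac14$: there is a $k$-set $I\subseteq[s]$ such that $(x_i:i\in I)$ are distinct and span edge density at most $2\vep$ in $J$.

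Condition on $\mathcal E$, choose such a set $I$, and list $(x_i:i\in I)$ in uniformly random order as $y_1,\ldots,y_k$. This sequence is exchangeable. If $E$ is the set of ordered pairs of vertices adjacent in $J$, then $\PP((y_1,y_2)\in E)\le2\vep$. Summing over the possible sets $I$ and their orders, we see that for all $z_1,\ldots,z_k\in V$,
\[\PP(y_1=z_1,\ldots,y_k=z_k)\le4\binom sk\prod_{i=1}^k\rho(z_i)\le e^{k\Gamma}\prod_{i=1}^k\rho(z_i).\]
For $0\le j<k$, let $\sigma_j$ be the conditional distribution of $y_{j+1}$ given $y_1,\ldots,y_j$, and let $a_j:=\EE\KL(\sigma_j\|\rho)\ge0$, where $\KL$ is relative entropy. The chain rule gives $\sum_{j<k}a_j\le k\Gamma$. By exchangeability, $a_{j+1}-a_j$ is the conditional mutual information of $y_{j+1}$ and $y_{j+2}$ given $y_1,\ldots,y_j$, and so is nonnegative. Thus $a_r\le k\Gamma/(k-r)\le2\Gamma$, and we may fix $j<r$ with $a_{j+1}-a_j\le2\vep$.

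Write $\sigma:=\sigma_j$, and let $\pi$ be the conditional distribution of $(y_{j+1},y_{j+2})$ given $y_1,\ldots,y_j$. Both marginals of $\pi$ equal $\sigma$, so $\EE\KL(\pi\|\sigma\otimes\sigma)\le2\vep$. The standard inequality $\KL(\pi\|\nu)\ge\EE_\pi f-\log\EE_\nu e^f$, with $f=-1_E$, gives $\KL(\pi\|\nu)\ge\frac12\nu(E)-\pi(E)$ for every probability measure $\nu$ on $V^2$. Since $\EE\pi(E)\le2\vep$, it follows that
\begin{equation}\label{eq:edges}
\EE(\sigma\otimes\sigma)(E)\le8\vep.
\end{equation}

Next, let $B(y_1,\ldots,y_j):=\{v:\sigma(v)>200\rho(v)/\delta\}$, and let $B(z_1,\ldots,z_j):=\emptyset$ for tuples of probability zero. Each of these sets has $\rho$-measure at most $\delta/200$. Fix distinct $i_1,\ldots,i_j\in[s]$. Before conditioning on $\mathcal E$, the number of other indices $i$ with $x_i\in B(x_{i_1},\ldots,x_{i_j})$ is dominated by a binomial variable of mean at most $k/100$. So it is at least $k/10$ with probability at most $e^{-k/10}$. After conditioning on $\mathcal E$, the probability that this happens for some $i_1,\ldots,i_j$ is at most $4s^re^{-k/10}\le\frac1{20}$. Write $B:=B(y_1,\ldots,y_j)$. By exchangeability, $\EE\sigma(B)$ is the expected proportion of $y_{j+1},\ldots,y_k$ that lie in $B$; so
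\begin{equation}\label{eq:heavy}
\EE\sigma(B)\le\frac{k/10}{k/2}+\frac1{20}=\frac14.
\end{equation}

By \eqref{eq:edges} and \eqref{eq:heavy}, some outcome satisfies $2\sigma(B)+(\sigma\otimes\sigma)(E)/(16\vep)\le1$. For this outcome $\sigma(B)\le\frac12$, and the vertices $v$ with $\sigma(N_J(v))>64\vep$ have $\sigma$-measure at most $\frac14$. Setting $\sigma$ to zero on these two sets leaves a measure of mass at least $\frac14$ that is $256\vep$-sparse in $J$ and at most $200\rho/\delta$. Let $\tau$ be $\delta/200$ times this measure. This proves Lemma~\ref{lem:weighted}.
\end{proof}

\section{Key lemma}
As in~\cite{csss}, we shall dispose of leftover vertices by adding them to a much larger sparse set in which they have few neighbors. The difficulty is to find a short list of sparse sets that serves every leftover vertex. We first look for measures from which these sets can be sampled.

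Fix $\vep,\delta\in(0,\frac12]$, $d\ge0$, and an $(\vep,\delta,d)$-\rdl{} graph $G$ with vertex set $V$. Put
\[\xi:=512\vep,\qquad K:=\ceil{1600/\delta}.\]
Given a measure $w$ on $V$, a \emph{$w$-absorber} is a triple $(J,\sigma,\theta)$, where $J\in\{G,\overline G\}$, $\theta$ is a real number called the \emph{level}, and $\sigma$ is a probability measure that is $\xi$-sparse in $J$ and satisfies $\sigma(x)\le\min(w(x),\theta)$ for all $x\in V$. Note that $\theta>0$. This absorber \emph{catches} a vertex $v$ if
\[w(v)\ge\theta\quad\text{and}\quad\sigma(N_J(v))\le\xi,\]
and \emph{weakly catches} $v$ if the same holds with $\xi$ replaced by $9\xi$. Thus $w$ plays two roles: it dominates $\sigma$, and it limits the number of vertices that can be caught to $w(V)/\theta$, while $\sigma$ is spread over at least $1/\theta$ vertices.

\begin{lemma}\label{lem:key}
There is an absolute constant $C_1$ such that the following holds for every $M\ge(d+1)(\vep\delta)^{-c_0}$. There are a measure $w$ on $V$ with $w(V)\le K$, a set $Z\subseteq V$ with $\abs Z<KM$, and a list of at most $C_1\vep^{-1}\delta^{-2}\log\frac1{\vep\delta}$ $w$-absorbers, such that
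\begin{itemize}
\item their levels take at most $2K$ values, each at most $1/M$; and
\item every vertex outside $Z$ is weakly caught by one of them.
\end{itemize}
\end{lemma}

The proof has two steps. The first finds a fractional solution. Since the absorbers depend on $w$, we use Kakutani's theorem~\cite{kakutani} in place of linear programming duality, as in the classical existence proofs for market equilibria. That theorem says that a map from a nonempty compact convex subset of $\mathbb R^n$ to its nonempty convex subsets, with closed graph, has a point that belongs to its own image.

\begin{lemma}\label{lem:fractional}
Let $M\ge(d+1)(\vep\delta)^{-c_0}$ and $\abs V\ge KM$. Then there are a measure $w$ with $w(V)=K$, a set $Z$ with $\abs Z<KM$, and a random $w$-absorber whose level takes at most $2K$ values, each at most $1/M$, that catches each vertex outside $Z$ with probability at least $1/(2K)$.
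\end{lemma}
\begin{proof}
Let $W$ be the set of measures $w$ on $V$ with $w(V)=K$ and $w(v)\le1/M$ for all $v$. It is nonempty, compact, and convex. Call $B\subseteq V$ \emph{good for $w$} if $w(B)\ge1$ and some $w$-absorber of level at most $1/M$ catches every vertex of $B$.

Every $w\in W$ has a good set. Indeed, Lemma~\ref{lem:weighted} applied to $w/K$ gives, after scaling, a measure $\tau\le w$ with $\tau(V)=2$ and a graph $J\in\{G,\overline G\}$ such that $\tau(N_J(x))\le\xi$ for all $x$ in the support $X$ of $\tau$. Let $\theta$ be a median value of $w$ on $X$, so that
\[A:=\{x\in X:w(x)\le\theta\}\quad\text{and}\quad B:=\{x\in X:w(x)\ge\theta\}\]
both have $\tau$-measure at least $1$. Let $\sigma$ be the restriction of $\tau$ to $A$, divided by $\tau(A)$. Then $(J,\sigma,\theta)$ is a $w$-absorber that catches every vertex of $B$, and $w(B)\ge\tau(B)\ge1$.

For fixed $B$, the set of $w\in W$ for which $B$ is good is closed. This is because the pair $(\sigma,\theta)$ ranges over a compact set and all the conditions on $(w,\sigma,\theta)$ are closed; for sparseness, the condition is $\sigma(x)(\sigma(N_J(x))-\xi)\le0$ for all $x$. As there are finitely many sets $B$, the map
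\[w\mapsto\Phi(w):=\operatorname{conv}\{1_B:B\text{ is good for }w\}\subseteq[0,1]^V\]
has closed graph. So does the map that sends $f\in[0,1]^V$ to the set $\Psi(f)$ of $w\in W$ minimizing the inner product $\langle w,f\rangle$. Applying Kakutani's theorem to $(w,f)\mapsto\Psi(f)\times\Phi(w)$, we obtain $w$ and $f$ with $w\in\Psi(f)$ and $f\in\Phi(w)$. Hence
\[\langle w',f\rangle\ge\langle w,f\rangle\ge1\quad\text{for all }w'\in W.\]
Let $Z:=\{v:f(v)<1/K\}$. Then $\abs Z<KM$, since otherwise the uniform measure of mass $K$ on $Z$ would violate this inequality. Since $f\in\Phi(w)$, there is a random $w$-absorber $(J,\sigma,\theta)$, taking finitely many values, that catches each $v$ with probability at least $f(v)$.

It remains to reduce the number of levels. Let $\theta_0:=0$, and for $i\in[2K]$ let $\theta_i$ be least with $\PP(\theta\le\theta_i)\ge i/(2K)$. Round $\theta$ up to the nearest $\theta_i$; the result is still a $w$-absorber of level at most $1/M$. A vertex $v$ ceases to be caught only if $\theta_{i-1}<\theta<\theta_i$, where $i$ is least with $\theta_i>w(v)$. This has probability at most $1/(2K)$. This proves Lemma~\ref{lem:fractional}.
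\end{proof}

The second step replaces the random absorber by a short list. The neighborhoods in $G$ may have unbounded VC-dimension, but the gap between catching and weakly catching compensates for this. The proof of the next lemma is a form of Littlestone's Winnow algorithm~\cite{winnow}; Zhang~\cite{zhang} used mistake bounds in a similar way to estimate covering numbers.

\begin{lemma}\label{lem:patterns}
Let $w$ be a measure on $V$ with $w(V)\le K$, and let $\sigma_1,\ldots,\sigma_n\le w$ be measures. Then there is a family $\mathcal Q$ of at most $(2n+1)^{K/\xi}$ subsets of $[n]$ such that for every $Y\subseteq V$, some $Q\in\mathcal Q$ satisfies
\[\{i:\sigma_i(Y)\le\xi\}\subseteq Q\subseteq\{i:\sigma_i(Y)\le9\xi\}.\]
\end{lemma}
\begin{proof}
Write $\sigma_i=f_iw$ with $f_i\colon V\to[0,1]$. For $g\colon V\to(0,\infty)$, let $Q(g):=\{i:\langle\sigma_i,g\rangle\le4\xi\}$. Fix $Y$, and define
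\[F(g):=\sum_{x\in V}w(x)g(x)-\sum_{x\in Y}w(x)\log g(x)\ge0.\]
Start with $g=1$, so that $F(g)\le K$. As long as $Q(g)$ violates one of the required inclusions, update $g$ as follows.
\begin{itemize}
\item If $\sigma_i(Y)\le\xi$ for some $i\notin Q(g)$, replace $g$ by $ge^{-f_i}$. Since $e^{-z}\le1-z/2$ on $[0,1]$, the change in $F$ is at most $-\frac12\langle\sigma_i,g\rangle+\sigma_i(Y)\le-\xi$.
\item Otherwise $\sigma_i(Y)>9\xi$ for some $i\in Q(g)$; replace $g$ by $ge^{f_i}$. Since $e^z\le1+2z$ on $[0,1]$, the change in $F$ is at most $2\langle\sigma_i,g\rangle-\sigma_i(Y)\le-\xi$.
\end{itemize}
The process stops after at most $K/\xi$ updates. The final set $Q(g)$ is determined by the sequence of indices and signs used, and there are at most $(2n+1)^{K/\xi}$ such sequences. This proves Lemma~\ref{lem:patterns}.
\end{proof}

The key lemma now follows by the double sampling argument used for $\vep$-nets~\cite{hw}.

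\begin{proof}[Proof of Lemma~\ref{lem:key}]
If $\abs V<KM$, take $w=0$, $Z=V$, and the empty list. Otherwise apply Lemma~\ref{lem:fractional}. Since $K/\xi\ge1$, we may choose an integer $m\ge16K$ with $m=O(K^2\vep^{-1}\log(K/\vep))$ such that
\begin{equation}\label{eq:m}
(4m+1)^{3K/\xi}\,2^{-m/(4K)}<\tfrac12.
\end{equation}
Suppose that for every $m$ values of the random absorber, some vertex outside $Z$ is weakly caught by none of them. Take $2m$ independent copies of the random absorber, and choose such a vertex $v$ for the first $m$ of them. By Chebyshev's inequality, with probability at least $\frac12$ it is caught by at least $m/(4K)$ of the last $m$. So the following event has probability at least $\frac12$:
\begin{quote}
$(*)$ some vertex is caught by at least $m/(4K)$ of the absorbers, and is weakly caught by none of the first $m$.
\end{quote}

Now fix any list of $2m$ $w$-absorbers. Apply Lemma~\ref{lem:patterns} to those with $J=G$, and separately to those with $J=\overline G$. As $v$ varies, there are at most $2m+1$ possibilities for the set of entries with level at most $w(v)$. Taking $Y=N_G(v)$ and $Y=N_{\overline G}(v)$, we obtain a family of at most $(2m+1)(4m+1)^{2K/\xi}\le(4m+1)^{3K/\xi}$ sets of entries with the following property: for each $v$, some set in the family contains every entry that catches $v$, and contains only entries that weakly catch $v$.

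For each $i\in[m]$, independently with probability $\frac12$, exchange the entries in positions $i$ and $m+i$. If $(*)$ holds afterwards, then some set in the family has size at least $m/(4K)$ and ends up entirely in the second half of the list. By \eqref{eq:m}, this has probability less than $\frac12$. But the exchanges do not alter the distribution of a list of independent copies, a contradiction. This proves Lemma~\ref{lem:key}.
\end{proof}

\section{Completing the proof}
We need one more observation, which follows by removing $\vep$-restricted sets greedily.

\begin{lemma}\label{lem:shrink}
Let $G$ be $(\vep,\delta,d)$-\rdl, let $U\subseteq V(G)$, and let $\lambda\ge1$. Then one can remove from $U$ at most $\ceil{\delta^{-1}\log\lambda}$ disjoint $\vep$-restricted sets so that at most $\max(d,\abs U/\lambda)$ vertices remain.
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
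We may assume that $\vep\le2^{-15}$, since otherwise $V(G)$ is $2^{15}\vep$-restricted. Define $\xi\le\frac1{64}$ and $K$ as before. Let $P:=(\vep\delta)^{-c_1}$, where $c_1\ge c_0$ is an absolute constant to be chosen, and let $M:=P^2(d+1)$. Lemma~\ref{lem:key} gives $w$, $Z$, and absorbers $(J_j,\sigma_j,\theta_j)$ for $j\in[m]$, where the bound on $m$ does not depend on $c_1$. Put
\[b_j:=\frac1{P\theta_j}\ge P(d+1).\]

For each of the at most $2K$ levels $\theta$ in turn, apply Lemma~\ref{lem:shrink} with $\lambda=KP$ to the vertices $v$ with $w(v)\ge\theta$ that have not yet been removed. There are at most $K/\theta$ of these, and so at most $\max(d,1/(P\theta))=1/(P\theta)$ of them remain. Then apply Lemma~\ref{lem:shrink} with $\lambda=4KP^2$ to what remains of $Z$. This leaves a set $S_0$ of size at most $\max(d,(d+1)/4)$, and so $\abs{S_0}\le d$ since $\abs{S_0}$ is an integer. Let $R_1,\ldots,R_q$ be all the $\vep$-restricted sets removed. Then $q=O(c_1\delta^{-2}\log\frac1{\vep\delta})$, and we choose $c_1$ large enough that
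\begin{equation}\label{eq:P}
P\ge100(m+1)(q+1)/\xi.
\end{equation}

Each vertex outside $S_0\cup R_1\cup\cdots\cup R_q$ lies outside $Z$; assign it to an absorber that weakly catches it. Let $B_j$ be the set of vertices assigned to the $j$th absorber. By construction, $\abs{B_j}\le b_j$.

Next we choose disjoint random sets $C_1,\ldots,C_m$. Independently for each $x\in V(G)$, put $x$ in $C_j$ with probability $b_j\sigma_j(x)/\xi$, and in none of these sets with the remaining probability. This is possible because $\sigma_j(x)\le\theta_j$, and so by \eqref{eq:P},
\[\sum_{j\in[m]}\frac{b_j\sigma_j(x)}\xi\le\frac m{P\xi}\le\frac1{100(q+1)}.\]
Let $C^*:=C_1\cup\cdots\cup C_m$.

\begin{claim}\label{claim:cores}
With positive probability, $\abs{R_i\cap C^*}\le\frac12\abs{R_i}$ for all $i\in[q]$, and for all $j\in[m]$:
\begin{itemize}
\item $\abs{C_j}\ge b_j/(2\xi)$; and
\item every vertex of $B_j\cup C_j$ has at most $18b_j$ neighbors in $C_j$ in the graph $J_j$.
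\end{itemize}
\end{claim}
\begin{proof}
By Markov's inequality, the condition on $R_1,\ldots,R_q$ fails with probability at most $\frac1{50}$. Fix $j$. Since $\EE\abs{C_j}=b_j/\xi$, the first bullet fails with probability at most $e^{-b_j/(8\xi)}\le e^{-P}$.

If $v\in B_j$ or $\sigma_j(v)>0$, then $\sigma_j(N_{J_j}(v))\le9\xi$. So $\abs{N_{J_j}(v)\cap C_j}$ has mean at most $9b_j$, and exceeds $18b_j$ with probability at most $e^{-3b_j}$. This event is independent of whether $v\in C_j$. Hence the expected number of vertices violating the second bullet is at most $(b_j+b_j/\xi)e^{-3b_j}\le e^{-P}$, as $b_j\ge P\ge100/\xi$. Finally, $\frac1{50}+2me^{-P}<1$ by \eqref{eq:P}. This proves Claim~\ref{claim:cores}.
\end{proof}

Fix such a choice, and let $S:=S_0\setminus C^*$. The sets $R_i\setminus C^*$ for $i\in[q]$ and $X_j:=C_j\cup(B_j\setminus C^*)$ for $j\in[m]$ partition $V(G)\setminus S$. Each $R_i\setminus C^*$ is $2\vep$-restricted. Each $J_j[X_j]$ has maximum degree at most
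\[18b_j+\abs{B_j}\le19b_j\le38\xi\abs{X_j}\le2^{15}\vep\abs{X_j}.\]
Since $q+m=O(\vep^{-1}\delta^{-2}\log\frac1{\vep\delta})$, this proves Theorem~\ref{thm:main}.
\end{proof}

\section{The exponent is optimal}
This section proves Theorem~\ref{thm:lower}. The construction is a variant of a Kneser graph. Vertices carry random sets, and those whose sets contain a given element typically form a sparse set. Sets with a large intersection are made adjacent, which prevents one sparse set from absorbing too many vertices. The meaning of ``large'' depends on auxiliary labels, and this is what preserves the \rdl{} property.

Fix an integer $r\ge1$ with $1/(r+1)<\gamma$, and put $u:=1/(2r+4)$ and $\eta:=u^2/10$. Fix $\vep>0$, and let $B$ be a large integer; asymptotic notation refers to $B\to\infty$. Define
\begin{gather*}
D:=B^r,\qquad k:=B^{r+1},\qquad M:=kD,\qquad L:=\ceil{\log^2B},\qquad t:=8kL,\qquad T:=\ceil{e^{D/(40L)}},\\
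\tau_a:=L^{4(r+1-a)}\ \ (a\in[r]),\qquad\tau_{r+1}:=0,\qquad n_0:=\ceil{4\tau_1/u^2},\qquad N:=\floor*{\frac{k\log T}{8n_0}}.
\end{gather*}
Then $N=k^{2-1/(r+1)-o(1)}$. A \emph{label} is an element of $[B]^r$. For labels $\ell,\ell'$, let $\tau(\ell,\ell'):=\tau_a$, where $a$ is the first coordinate in which they differ, and $a=r+1$ if $\ell=\ell'$.

Take $DT$ objects called \emph{types}, $T$ for each label, and write $\ell_x$ for the label of a type $x$. Give each type $x$ an independent random set $A_x\subseteq[M]$, containing each element independently with probability $1/k$. The \emph{star} of $\omega\in[M]$ is $\St(\omega):=\{x:\omega\in A_x\}$. For $a\in[r]$, two types $x,y$ are \emph{$a$-close} if their labels agree in coordinate $a$ or $\abs{A_x\cap A_y}\ge\tau_a/2$.

We also need two kinds of \emph{tests}, which will describe the possible parts of a partition.
\begin{itemize}
\item A \emph{sparse test} is a set $Q\subseteq[M]$ with $\abs Q\le n_0$, together with a function $p\colon[M]\to\{0,u/M,2u/M,\ldots,u\}$ of total sum at most $3D$. A type $x$ \emph{passes} it if $A_x\cap Q\ne\emptyset$ or $\sum_{\omega\in A_x}p(\omega)\ge\frac12$.
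\item A \emph{dense test} is a list of $D$ pairs $(\ell_i,A_i)$, where $\ell_i$ is a label, $A_i\subseteq[M]$, and $\abs{A_i}\le2D$. A type $x$ \emph{passes} it if $\abs{A_x\cap A_i}>\tau(\ell_x,\ell_i)$ for at least half of the indices $i$.
\end{itemize}

\begin{lemma}\label{lem:random}
With probability $1-o(1)$, all of the following hold.
\begin{enumerate}[label=\textup{(\roman*)}]
\item $D/2\le\abs{A_x}\le2D$ for every type $x$.
\item Let $a\in[r]$, and let $I$ be a set of types with $t/2\le\abs I\le t$ that contains at most $2^{-8}k^2$ unordered $a$-close pairs of distinct types. Then for some $\omega$, the set $I\cap\St(\omega)$ has at least $L$ members, and every two distinct members $x,y$ have labels differing in coordinate $a$ and satisfy $\abs{A_x\cap A_y}\le\tau_a$.
\item For every list of at most $N$ tests, some type passes none of them.
\end{enumerate}
\end{lemma}
\begin{proof}
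Property (i) fails with probability at most $2DTe^{-D/8}=o(1)$.

For (ii), fix $a$ and $I$, and reveal the independent sets $I\cap\St(\omega)$ for $\omega=1,\ldots,M$ in turn. Call $\omega$ \emph{small} if $\abs{I\cap\St(\omega)}<L$; this has probability at most $e^{-L/2}\le2^{-8}$. Call $\omega$ \emph{left-bad} if $I\cap\St(\omega)$ contains two types whose labels agree in coordinate $a$, or whose sets share at least $\tau_a/2$ elements smaller than $\omega$. The pairs in $I$ of this kind are known before $\omega$ is revealed, and are $a$-close. While there are at most $2^{-8}k^2$ of them, the conditional probability that $\omega$ is left-bad is at most $2^{-8}$. Hence the probability that $I$ satisfies the hypothesis of (ii) and at least $M/4$ elements are left-bad is at most $2^M(2^{-8})^{M/4}=2^{-M}$. The same bound holds for small elements, and for \emph{right-bad} elements, defined using the reverse order. An element that is not small, left-bad, or right-bad satisfies the conclusion of (ii). There are at most $r(DT+1)^t=e^{M/5+o(M)}$ choices of $(a,I)$, so (ii) fails with probability $o(1)$.

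For (iii), consider a type $x$. For a sparse test, the sum $\sum_{\omega\in A_x}p(\omega)$ has mean at most $3/B$ and terms at most $u$. So $x$ passes with probability at most
\[n_0/k+(6e/B)^{1/(2u)}\le2n_0/k.\]
For a dense test, $\PP(\abs{A_x\cap A_i}>\tau(\ell_x,\ell_i))\le(2/B)^{\tau(\ell_x,\ell_i)+1}$. This is at most $1/k$ if $\ell_x\ne\ell_i$, and is $2/B$ otherwise. By Markov's inequality, $x$ passes with probability at most $4/B$; and the average of this probability over the $D$ possible labels of $x$ is at most $2(1/k+2/(BD))=6/k\le2n_0/k$.

Thus, given at most $N$ tests, there is a label for which the probabilities of passing them are each at most $\frac12$ and sum to at most $2n_0N/k\le\frac14\log T$. Passing a test is an increasing event in $A_x$. By Harris's inequality~\cite{harris} (decreasing events in a product space are positively correlated) and since $1-z\ge e^{-2z}$ on $[0,\frac12]$, each type with this label passes none of the tests with probability at least $T^{-1/2}$. The probability that no type does so is therefore at most $e^{-\sqrt T}$. There are only $\exp(B^{O(1)})$ lists of tests, while $\sqrt T$ grows faster than any power of $B$. This proves Lemma~\ref{lem:random}.
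\end{proof}

Fix sets $A_x$ as in Lemma~\ref{lem:random}. Call types $x,y$ \emph{joined} if $\abs{A_x\cap A_y}>\tau(\ell_x,\ell_y)$, and \emph{separated} if $1\le\abs{A_x\cap A_y}\le\tau(\ell_x,\ell_y)$. Every type is joined to itself. Let $n$ be sufficiently large in terms of $B$. Form a graph $G$ from disjoint cliques $V_x$ of size $n$, one for each type, as follows. For distinct types $x,y$, put all edges between $V_x$ and $V_y$ if $x,y$ are joined, and no edges if they are separated. If $A_x\cap A_y=\emptyset$, use a bipartite graph in which all $Y\subseteq V_x$ and $Y'\subseteq V_y$ have $\frac12\abs Y\abs{Y'}\pm n^{7/4}$ edges between them; a random bipartite graph will do.

\begin{lemma}\label{lem:isrodl}
Let $\zeta:=L^{-3}$ and $\delta:=\zeta^{r+1}/(32k)$. Then $G$ is $(\vep,\delta,0)$-\rdl.
\end{lemma}
\begin{proof}
Let $U\subseteq V(G)$ be nonempty, and consider the distribution of the type of a uniformly random vertex of $U$. Choose $a\in[r+1]$ maximal such that some value of the first $a-1$ label coordinates has probability at least $\zeta^{a-1}$. Let $\nu$ be the distribution conditioned on this value.

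It suffices to find a set $X$ of types with $\nu(X)\ge\zeta/(16k)$ such that two independent types drawn from $\nu$ conditioned on $X$ are either joined with probability $1-o(1)$ or separated with probability $1-o(1)$. Indeed, at least $2\delta\abs U$ vertices of $U$ then have types in $X$. They induce average degree at most $\vep/4$ times their number in $G$ or $\overline G$, and so at least half of them form an $\vep$-restricted set.

If $a=r+1$, then by Lemma~\ref{lem:random}(i) some star has $\nu$-measure at least $1/(2k)$, and its members in the support of $\nu$ are pairwise joined. If some type has measure at least $1/(4t)$, let $X$ consist of that type. So we may assume that $a\le r$ and that every type has measure less than $1/(4t)$. By the maximality of $a$, each value $b$ of coordinate $a$ has probability $\nu_b<\zeta$. Let $x,y$ be independent types drawn from $\nu$. There are two cases.

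\emph{Case 1: $\PP(\abs{A_x\cap A_y}\ge\tau_a/2)\ge\zeta$.} Call $b$ \emph{large} if $\nu_b\ge\zeta/(4B)$, and let $p_b(\omega)$ be the probability of $\St(\omega)$ given that coordinate $a$ equals $b$. With probability at least $1-\zeta/2$, both $x$ and $y$ have large values. By the Cauchy--Schwarz inequality,
\[\mu:=\frac{\zeta\tau_a}4\le\sum_\omega\Bigl(\sum_{b\text{ large}}\nu_bp_b(\omega)\Bigr)^2\le\sum_{b\text{ large}}\nu_b\sum_\omega p_b(\omega)^2.\]
So $\sum_\omega p_b(\omega)^2\ge\mu\ge1$ for some large $b$. Since $\sum_\omega p_b(\omega)\le2D$, the elements with $p_b(\omega)\ge1/(4D)$ contribute at least $\mu/2$ to this sum. Now condition both $x$ and $y$ on having value $b$. If they are not joined then $\abs{A_x\cap A_y}\le\tau_{a+1}$, and so
\[\sum_\omega\PP(x,y\in\St(\omega)\text{ and }x,y\text{ are not joined})\le\tau_{a+1}.\]
Hence there is $\omega$ with $p_b(\omega)\ge1/(4D)$ such that, given $x,y\in\St(\omega)$, they fail to be joined with probability at most $2\tau_{a+1}/\mu\le8/L$. Let $X$ be the set of types in $\St(\omega)$ with value $b$. Then $\nu(X)\ge\zeta/(16BD)=\zeta/(16k)$, as required.

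\emph{Case 2: $\PP(\abs{A_x\cap A_y}\ge\tau_a/2)<\zeta$.} Then $x,y$ are $a$-close with probability less than $2\zeta$. Draw $t$ independent types from $\nu$. The expected number of $a$-close pairs of terms is at most $\zeta t^2=64k^2/L$, and the expected number of terms repeating an earlier term is at most $t/8$. So with probability at least $\frac12$, Lemma~\ref{lem:random}(ii) applies to the set of types drawn. Hence for some $\omega$, the following has probability at least $1/(2M)$: at least $L$ terms lie in $\St(\omega)$, and every two distinct types among them are separated.

Let $X:=\St(\omega)$. Then $\nu(X)\ge1/(100k)$, since otherwise this probability would be at most $(8e/100)^L<1/(2M)$. Let $\varphi$ be the probability that two independent types from $\nu$ conditioned on $X$ are distinct and not separated. Condition on which terms lie in $X$, and consider $\floor{L/2}$ disjoint pairs of them. We obtain $(1-\varphi)^{\floor{L/2}}\ge1/(2M)$, and so $\varphi=o(1)$. The probability that the two types are equal is at most $100k/(4t)=o(1)$. Thus $X$ is as required. This proves Lemma~\ref{lem:isrodl}.
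\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:lower}]
We have $\delta=k^{-1-o(1)}$, and so $N\ge\delta^{-2+\gamma}$ for large $B$. By Lemma~\ref{lem:isrodl}, it suffices to show that $G$ is not $(N,\eta)$-restricted. Suppose that $V(G)$ has a partition into at most $N$ $\eta$-restricted sets. Say that a type $x$ is \emph{present} in a part $X$ if $\abs{X\cap V_x}\ge n/N$; every type is present in some part. For each part $X$ in which some type is present, we shall find a test passed by all types present in $X$. This contradicts Lemma~\ref{lem:random}(iii). Let $\sigma(y):=\abs{X\cap V_y}/\abs X$ for each type $y$.

Suppose first that $G[X]$ has maximum degree at most $\eta\abs X$, and let $x$ be present in $X$. Count the edges of $G[X]$ at vertices of $X\cap V_x$. Since $n$ is large, we find that the types not separated from $x$ have $\sigma$-measure at most $3\eta$. Counting all edges of $G[X]$ shows that two independent types $y,z$ drawn from $\sigma$ are joined with probability at most $2\eta$.

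Let $Q:=\{\omega:\sigma(\St(\omega))>u\}$. Suppose that $Q$ has a subset $Q'$ of size $n_0$. Then $\abs{A_y\cap A_z\cap Q'}$ is at most $n_0$ and has mean at least $u^2n_0$. So with probability at least $u^2/2=5\eta$ it is at least $u^2n_0/2>\tau_1$, in which case $y,z$ are joined, a contradiction. Thus $\abs Q\le n_0$. Let $p(\omega):=0$ for $\omega\in Q$, and otherwise let $p(\omega)$ be $\sigma(\St(\omega))$ rounded up to a multiple of $u/M$. Then $(Q,p)$ is a sparse test. If $x$ is present in $X$ and $A_x\cap Q=\emptyset$, then $\sum_{\omega\in A_x}p(\omega)\ge1-3\eta\ge\frac12$, because $A_x$ meets the set of every type separated from $x$. So $x$ passes this test.

Now suppose that $\overline G[X]$ has maximum degree at most $\eta\abs X$. Counting nonedges in the same way, we see that for every $x$ present in $X$, the types joined to $x$ have $\sigma$-measure at least $1-3\eta\ge0.9$. Draw $D$ independent types from $\sigma$; their labels and sets form a dense test. By Hoeffding's inequality, each present type fails it with probability at most $e^{-0.32D}$. Since $DTe^{-0.32D}<1$, some such test is passed by all types present in $X$. This proves Theorem~\ref{thm:lower}.
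\end{proof}

\end{document}
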